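# A short proof of Bernstein duality for multi-type Λ-Wright–Fisher processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel (2026) proved that the martingale problem for the multi-type Λ-Wright–Fisher process with polynomial drift is well posed, that its solution is Feller, and that it is dual to the Bernstein coefficient process. We give a short, elementary proof of the whole theorem. One binomial expansion gives the generator identity for the jump, diffusion and drift terms. One estimate for the dual chain then gives existence, the Feller property, duality and uniqueness. No general existence, duality or uniqueness theorem for martingale problems is used.

## 1. The theorem

Let $\Delta=\{x\in[0,1]^{d+1}:\sum_i x_i=1\}$, with vertices $e_1,\dots,e_{d+1}$. Derivatives are taken in the coordinates $x_1,\dots,x_d$, and $\|\cdot\|$ is the supremum norm.

Let $\Pi(n)=\{\alpha\in\mathbb N_0^{d+1}:\sum_i\alpha_i=n\}$. Let $M(n)$ be the set of real functions on $\Pi(n)$, and let $M=\bigcup_{n\ge0}M(n)$. For $v\in M(n)$ we call $n$ the *degree* of $v$ and put
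$$H_v(x)=\sum_{\alpha\in\Pi(n)}v(\alpha)\binom n\alpha x^\alpha .$$

**The operator.** The parameters are a finite measure $\Lambda$ on $[0,1]$, rates $b_1,\dots,b_\kappa\ge0$, and points $p(\beta)\in\Delta$ for $\beta\in\Pi(m)$, $1\le m\le\kappa$. Put
$$\mu(x)=\sum_{m=1}^\kappa b_m\sum_{\beta\in\Pi(m)}\Big(p(\beta)-\frac\beta m\Big)\binom m\beta x^\beta ,$$
$$G_rf(x)=\frac1{r^2}\sum_{i=1}^{d+1}x_i\big[f((1-r)x+re_i)-f(x)\big]\qquad(0<r\le1).$$
For $f\in C^2(\Delta)$ define
$$Af=\frac{\Lambda(\{0\})}2\sum_{i,j=1}^d x_i(\delta_{ij}-x_j)\,\partial_i\partial_jf+\int_{(0,1]}G_rf\,\Lambda(dr)+\sum_{i=1}^d\mu_i\,\partial_if .$$
A *solution of the martingale problem* is a measurable $\Delta$-valued process $X$, adapted to some filtration $(\mathcal F_t)$, such that $f(X_t)-\int_0^tAf(X_s)\,ds$ is a martingale for every $f\in C^2(\Delta)$.

**The dual chain.** Let $\theta_j=\min_i p_j(e_i)$ and $|\theta|=\sum_j\theta_j\le1$. Define rates $c_0,\dots,c_\kappa$ and points $\pi(\beta)\in\Delta$ by
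$$c_0=|\theta|b_1,\quad \pi(0)=\frac{\theta}{|\theta|},\qquad c_1=(1-|\theta|)b_1,\quad \pi(e_i)=\frac{p(e_i)-\theta}{1-|\theta|},$$
and by $c_m=b_m$ and $\pi=p$ on $\Pi(m)$ for $m\ge2$. If a denominator vanishes, so does the corresponding rate, and that value of $\pi$ may be any point of $\Delta$. In all cases,
$$b_1=c_0+c_1,\qquad b_1p(e_i)=c_0\pi(0)+c_1\pi(e_i).\tag{1}$$

Let $h^\alpha_m\in\Pi(m)$ count the colours of $m$ balls drawn without replacement from an urn of composition $\alpha$. For $v\in M(n)$ with $n\ge1$, define
$$C_kv(\alpha)=\mathbb E\,v\big(\alpha+(k-1)h^\alpha_1\big),\qquad \alpha\in\Pi(n-k+1),\quad 2\le k\le n,$$
$$D_mv(\alpha)=\mathbb E\sum_{i=1}^{d+1}\pi_i(h^\alpha_m)\,v(\alpha-h^\alpha_m+e_i),\qquad \alpha\in\Pi(n+m-1),\quad 0\le m\le\kappa .$$
The *Bernstein coefficient process* $V$ is the Markov chain that moves from $v\in M(n)$

- to $C_kv$ at rate $\binom nk\int_{[0,1]}r^{k-2}(1-r)^{n-k}\Lambda(dr)$, where $0^0=1$;
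- to $D_mv$ at rate $nc_m$.

States of degree $0$ are absorbing. This is the chain of [H], with the cases $m=0$, $m=1$ and $m\ge2$ written in one formula. We write $\mathbf P_v$ and $\mathbf E_v$ for its law and expectation when $V_0=v$.

A *Feller semigroup* is a strongly continuous semigroup of positive operators on $C(\Delta)$ that fix the constants. Such operators are contractions.

**Theorem** (Hummel [H, Theorem 2.3]). *For every initial law, the martingale problem has a solution, and this solution is unique in law. It is a Feller process whose generator acts on $C^2(\Delta)$ as $A$. Every solution with $X_0=x$ satisfies*
$$\mathbb E\,H_v(X_t)=\mathbf E_v\,H_{V_t}(x)\qquad(v\in M,\ t\ge0).\tag{2}$$

Hummel also assumes that $p_i(\beta)=0$ whenever $\beta_i=0$ and $\beta\in\Pi(m)$ with $m\ge2$. We do not need this assumption. His results on long-time behaviour are applications of the theorem and are not treated here.

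## 2. Earlier proofs and what is new

Cordero, Hummel and Schertzer [CHS] introduced Bernstein duality for two types. Cordero, Hummel and Véchambre [CHV] extended it and gave a combinatorial proof, again for two types. Both papers obtain the forward process from a one-dimensional stochastic differential equation.

For several types, well-posedness is classical in the diffusion case [EK, Section 8.2]. With jumps, González Casanova and Smadi [GS] proved it under additional assumptions.

The only proof of the full theorem known to us is Hummel's. It verifies the generator identity by three separate multinomial calculations that take several pages. It then applies three general results on martingale problems.

Angtuncio Hernández [AH] subsequently gave a more transparent proof for tournament diffusions, which have no jumps, no mutation and only deterministic binary selection. He combines sampling identities with formulas for the first and second partial derivatives of $H_v$. He constructs the forward process separately, without duality.

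The present proof has two ingredients.

1. **Every term of $A$ comes from the move $x\mapsto(1-r)x+ry$.** One expansion of $H_v$ under this move gives the whole generator identity (Lemma 1), without computing any partial derivative of $H_v$. Keeping $r$ away from $0$ gives bounded generators that approximate $A$.
2. **A bounded approximate solution of the dual backward equation is close to the exact one** (Lemma 2). Applied to the bounded generators, this estimate constructs the Feller semigroup. Applied to an arbitrary solution of the martingale problem, it gives duality and uniqueness.

| Step | In [H] | Here |
|---|---|---|
| Generator identity | three multinomial calculations | expansion (7) |
| Existence | positive maximum principle and [EK, Thm. 4.5.4] | Lemma 2 |
| Duality | second moments of the degree and [EK, Cor. 4.4.13] | Lemma 2 |
| Uniqueness, Markov property | [EK, Thm. 4.4.2] | proved together with duality |
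| Feller property | separate argument | proved together with existence |

Apart from Taylor's formula and the density of polynomials in $C(\Delta)$, the proof quotes one textbook fact: *for every Feller semigroup and every initial law, there is a càdlàg Markov process with that semigroup and initial law* [EK, Theorem 4.2.7].

Several of the ideas have earlier sources. The sampling interpretation of $C_k$ and $D_m$ comes from [CHS, CHV, H, AH]. Writing the Λ-generator as an average of second derivatives is in Griffiths [G]. Formula (7) is a form of de Casteljau's subdivision formula, and approximation by bounded generators goes back to Yosida. The case $\delta=0$ of Lemma 2 is the classical uniqueness of bounded solutions of the backward equation for a non-explosive chain; see Reuter [R].

Depperschmidt, Greven and Pfaffelhuber [DGP] develop a general method for obtaining existence from duality. It requires a positivity condition, which can be checked, for example, by approximating with exactly dual pairs. Lemma 2 spares us from finding duals for the approximating processes.

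## 3. Proof of the theorem

For $x\in\Delta$, let $\xi,\xi_1,\xi_2,\dots$ be independent random vertices, each equal to $e_i$ with probability $x_i$. Put $Z_n=\xi_1+\dots+\xi_n$, with $Z_0=0$. Then $Z_n$ is multinomial, so
$$H_v(x)=\mathbb E\,v(Z_n)\qquad(v\in M(n)).$$

### 3.1. Rewriting the operator

Let $f\in C^2(\Delta)$. We have $G_rf(x)=r^{-2}\,\mathbb E[f(x+r(\xi-x))-f(x)]$ and $\mathbb E\xi=x$. Taylor's formula therefore gives
$$G_rf(x)=\int_0^1(1-s)\,\mathbb E\Big[f''\big(x+sr(\xi-x)\big)(\xi-x,\xi-x)\Big]\,ds .\tag{3}$$
The right side is continuous in $(r,x)\in[0,1]\times\Delta$, and we use it to define $G_0f$. The covariance matrix of $\xi$ has entries $x_i(\delta_{ij}-x_j)$, so the diffusion term of $Af$ is $\Lambda(\{0\})\,G_0f$.

Put $q_m(x)=\mathbb E\,\pi(Z_m)\in\Delta$. By $\mathbb EZ_m=mx$ and (1),
$$\mu(x)=\sum_{m=1}^\kappa b_m\big(\mathbb E\,p(Z_m)-x\big)=\sum_{m=0}^\kappa c_m\big(q_m(x)-x\big).$$
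Hence
$$Af(x)=\int_{[0,1]}G_rf(x)\,\Lambda(dr)+\sum_{m=0}^\kappa c_m\,\frac{d}{dr}\Big|_{r=0}f\big((1-r)x+rq_m(x)\big).\tag{4}$$
In particular, $Af\in C(\Delta)$.

### 3.2. The generator identity

From each state $w$, the chain $V$ has finitely many transitions $w\to w_j$, with rates $\rho_j$. Its generator is $Bg(w)=\sum_j\rho_j\,[g(w_j)-g(w)]$.

**Lemma 1.** *For every $w\in M$, we have $AH_w=\sum_j\rho_j\,(H_{w_j}-H_w)$.*

*Proof.* Let $w$ have degree $n$. If $n=0$, both sides vanish, so let $n\ge1$.

Given $Z_N=\alpha$, all orderings of the sample $\xi_1,\dots,\xi_N$ are equally likely. The sum of its last $m$ terms is thus distributed as $h_m^\alpha$. Using this with $N=n-k+1$ and with $N=n+m-1$, and then using independence, we get
$$H_{C_kw}(x)=\mathbb E\,w\big(Z_{n-k+1}+(k-1)\xi_{n-k+1}\big)=\sum_i x_i\,\mathbb E\,w(Z_{n-k}+ke_i),\tag{5}$$
$$H_{D_mw}(x)=\mathbb E\sum_i\pi_i(Z_{n+m-1}-Z_{n-1})\,w(Z_{n-1}+e_i)=\sum_i q_m(x)_i\,\mathbb E\,w(Z_{n-1}+e_i).\tag{6}$$

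Let $y\in\Delta$. To sample from $(1-r)x+ry$, draw each individual from $y$ with probability $r$, and from $x$ otherwise. Conditioning on the number $k$ of draws from $y$ gives
$$H_w((1-r)x+ry)-H_w(x)=\sum_{k=1}^n\binom nk r^k(1-r)^{n-k}\Big[\mathbb E\,w(Z_{n-k}+Z^y_k)-H_w(x)\Big].\tag{7}$$
Here $Z_k^y$ is multinomial with parameters $(k,y)$ and is independent of $Z_{n-k}$. The term $k=0$ is zero and has been omitted.

Take $y=e_i$, so that $Z^y_k=ke_i$, and average (7) over $i$ with weights $x_i$. The term $k=1$ vanishes, because $Z_{n-1}+\xi$ has the law of $Z_n$. By (5),
$$G_rH_w=\sum_{k=2}^n\binom nk r^{k-2}(1-r)^{n-k}\,(H_{C_kw}-H_w).$$
This holds for $r>0$, and by continuity for $r=0$.

Next take $y=q_m(x)$ in (7), divide by $r$, and let $r\to0$. Only the term $k=1$ survives. By (6), the limit is $n\,(H_{D_mw}-H_w)(x)$. Substituting these two results into (4) proves the lemma. ∎

### 3.3. An estimate for the dual chain

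Let $J_0=0$, and let $J_1,J_2,\dots$ be the transition times of $V$, including transitions that leave the state unchanged. Set $J_k=\infty$ if there is no $k$th transition.

*The chain does not explode:* $J_k\to\infty$ almost surely. Indeed, the total rate is bounded while the degree is bounded, so an explosion would require infinitely many degree-raising transitions in finite time. Starting from degree $n$, the degree after $j$ such transitions is at most $n+j\kappa$. The next one therefore occurs at rate at most $c(j+1)$, for a constant $c>0$. So the waiting times between these transitions stochastically dominate independent exponential variables with rates $c(j+1)$. Their sum is almost surely infinite, since $\sum_j1/(j+1)=\infty$.

Let $S=\{w\in M:\|w\|\le1\}$. For $w\in S$ we have $\|H_w\|\le1$. The operators $C_k$ and $D_m$ take averages, so $V$ cannot leave $S$. Let $S_N(v)$ be the **finite** set of states reachable from $v$ in at most $N$ transitions.

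**Lemma 2.** *Fix $t>0$. Let $u:[0,t]\times S\to[-1,1]$ be continuously differentiable in its first variable. Suppose that, with $B$ acting on the second variable,*
$$|\partial_su(s,w)-Bu(s,w)|\le\delta(w)\qquad(0\le s\le t,\ w\in S).$$
*Then for all $v\in S$ and $N\ge1$,*
$$\big|u(t,v)-\mathbf E_v\,u(0,V_t)\big|\le Nt\max_{w\in S_N(v)}\delta(w)+2\,\mathbf P_v(J_N\le t).\tag{8}$$
*In particular, if $\delta=0$, then $u(t,v)=\mathbf E_v\,u(0,V_t)$.*

*Proof.* Fix $w\in S$ and $\tau\le t$, and let $\rho=\sum_j\rho_j$ be the total rate at $w$. By hypothesis, the derivative of $s\mapsto e^{-\rho s}u(\tau-s,w)$ differs from $-e^{-\rho s}\sum_j\rho_ju(\tau-s,w_j)$ by at most $\delta(w)$. Integrating over $[0,\tau]$ gives
$$\Big|\,e^{-\rho\tau}u(0,w)+\int_0^\tau e^{-\rho s}\sum_j\rho_j\,u(\tau-s,w_j)\,ds-u(\tau,w)\Big|\le t\,\delta(w).\tag{9}$$

Put $Y_k=u\big(t-(t\wedge J_k),\,V_{t\wedge J_k}\big)$. If $J_k\ge t$, then $Y_{k+1}=Y_k$. If $J_k<t$, take $\tau=t-J_k$ and $w=V_{J_k}$. The expression inside the absolute value in (9) is then the conditional expectation of $Y_{k+1}-Y_k$ given $(J_k,V_{J_k})$. Thus
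$$\big|\mathbf E_v[Y_{k+1}-Y_k]\big|\le t\max_{w\in S_N(v)}\delta(w)\qquad(0\le k<N).$$
Sum over $k$. Since $Y_0=u(t,v)$, and $Y_N=u(0,V_t)$ on $\{J_N>t\}$, we obtain (8). The last assertion follows by letting $N\to\infty$. ∎

### 3.4. Existence and the Feller property

For $0<\varepsilon\le1$ and $f\in C(\Delta)$, define
$$A_\varepsilon f(x)=\int_{[0,1]}G_{r\vee\varepsilon}f(x)\,\Lambda(dr)+\sum_{m=0}^\kappa c_m\,\frac{f((1-\varepsilon)x+\varepsilon q_m(x))-f(x)}{\varepsilon}.$$
Compare this with (4). For $f\in C^2(\Delta)$, both $f'$ and the function in (3) are uniformly continuous, so
$$\|A_\varepsilon f-Af\|\to0\qquad(\varepsilon\to0).\tag{10}$$

We can write $A_\varepsilon=K_\varepsilon-a_\varepsilon I$, where $K_\varepsilon$ is a bounded positive operator on $C(\Delta)$ and $a_\varepsilon=K_\varepsilon1$ is a constant. Hence $T_t^\varepsilon=e^{tA_\varepsilon}=e^{-ta_\varepsilon}e^{tK_\varepsilon}$ is a Feller semigroup.

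Fix $x$ and put $u(s,w)=T_s^\varepsilon H_w(x)$ for $w\in S$. Then $|u|\le1$, and Lemma 1 gives
$$\partial_su(s,w)-Bu(s,w)=T^\varepsilon_s(A_\varepsilon-A)H_w(x).$$
By Lemma 2, for $v\in S$,
$$\big|T_t^\varepsilon H_v(x)-\mathbf E_vH_{V_t}(x)\big|\le Nt\max_{w\in S_N(v)}\|(A_\varepsilon-A)H_w\|+2\,\mathbf P_v(J_N\le t).$$
The right side does not depend on $x$ and is non-decreasing in $t$. Let $\varepsilon\to0$, using (10) and the finiteness of $S_N(v)$, and then let $N\to\infty$. This shows that $T_t^\varepsilon H_v(x)\to\mathbf E_vH_{V_t}(x)$, uniformly in $x$ and in bounded $t$.

The functions $H_v$ with $v\in S$ include all monomials, so their span is dense in $C(\Delta)$. Since the $T_t^\varepsilon$ are contractions, the limit $T_tf=\lim_{\varepsilon\to0}T_t^\varepsilon f$ exists in $C(\Delta)$ for every continuous $f$, uniformly for bounded $t$. Positivity, preservation of constants, the semigroup law and strong continuity all pass to this limit. Thus $(T_t)$ is a Feller semigroup, and
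$$T_tH_v(x)=\mathbf E_vH_{V_t}(x).\tag{11}$$
Identity (11) extends from $S$ to $M$ by scaling, because $C_k$ and $D_m$ are linear and the rates depend only on the degree.

For $f\in C^2(\Delta)$, let $\varepsilon\to0$ in $T^\varepsilon_tf-f=\int_0^tT^\varepsilon_sA_\varepsilon f\,ds$. By (10),
$$T_tf-f=\int_0^tT_sAf\,ds .$$
So the generator of $(T_t)$ acts on $C^2(\Delta)$ as $A$. If $X$ is a càdlàg Markov process with this semigroup and any initial law, then in its natural filtration
$$\mathbb E\Big[f(X_{a+t})-f(X_a)-\int_0^{t}Af(X_{a+s})\,ds\ \Big|\ \mathcal F_a\Big]=\Big(T_tf-f-\int_0^tT_sAf\,ds\Big)(X_a)=0 .$$
Hence $X$ solves the martingale problem.

### 3.5. Duality and uniqueness

Now let $X$ be any solution. Fix $a\ge0$ and $\Gamma\in\mathcal F_a$, and put
$$u(s,w)=\mathbb E\big[1_\Gamma H_w(X_{a+s})\big]\qquad(w\in S).$$
Then $|u|\le1$. The martingale property and Lemma 1 give
$$u(s,w)=u(0,w)+\int_0^sBu(r,w)\,dr .$$
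So each $u(\cdot,w)$ is continuous. The finite sum $Bu(\cdot,w)$ is then continuous too, and $\partial_su=Bu$. Lemma 2 with $\delta=0$, followed by Fubini's theorem and (11), gives
$$\mathbb E\big[1_\Gamma H_v(X_{a+t})\big]=\mathbf E_v\,u(0,V_t)=\mathbb E\big[1_\Gamma\,T_tH_v(X_a)\big]\qquad(v\in S).$$
By linearity and density,
$$\mathbb E\big[f(X_{a+t})\mid\mathcal F_a\big]=T_tf(X_a)\qquad(f\in C(\Delta)).$$

Every solution is therefore a Markov process with the Feller semigroup $(T_t)$. In particular, its initial law determines its finite-dimensional distributions. Taking $a=0$ and $f=H_v$, and using (11), gives (2). The theorem is proved. ∎

## 4. A by-product

The same lemma identifies the full generator, which is not done in [H].

**Corollary.** *The polynomials are a core for the generator of $(T_t)$. In particular, that generator is the closure of $A$.*

*Proof.* A dense subspace of the domain of a Feller generator $L$ is a core if its image under $I-L$ is dense [EK, Proposition 1.3.1]. So let $\nu$ be a signed measure of total variation at most $1$ with $\int(f-Af)\,d\nu=0$ for all polynomials $f$. By the Hahn–Banach theorem, it suffices to show that $\nu=0$.

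Fix $t>0$ and put $u(s,w)=e^{s-t}\int H_w\,d\nu$ on $[0,t]\times S$. By Lemma 1, $\partial_su=u=Bu$. Lemma 2 gives
$$\Big|\int H_v\,d\nu\Big|=\big|\mathbf E_v\,u(0,V_t)\big|\le e^{-t}\qquad(v\in S).$$
Letting $t\to\infty$ shows that $\nu$ annihilates all polynomials, so $\nu=0$. ∎
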